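\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\tmin}{\otimes_{\min}}
\newcommand{\tmax}{\otimes_{\max}}
\newcommand{\tc}{\otimes_{\rm c}}

\begin{document}

\title{On test systems for the weak expectation property of operator systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han characterized the weak expectation property of an operator system by its maximal tensor products with all finite dimensional operator systems. We show that a single system of the least possible dimension, three, is enough. More generally, the maximal operator system of a polytope tests the weak expectation property and relative weak injectivity, and its dual tests nuclearity, exactly when the polytope is not a join of points and quadrilaterals. This answers three questions of Kavruk. We also prove that the commuting and the maximal tensor product of two operator systems agree if and only if one of the two biduals is a von Neumann algebra.
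\end{abstract}

\maketitle

\section{Introduction}

Lance described the weak expectation property (WEP) of a $C^*$-algebra by the injectivity of its maximal tensor products \cite{L}, and Kirchberg showed that it suffices to tensor with the single algebra $C^*(\bb F_\infty)$ \cite{Ki}. For operator systems, Kirchberg's test detects only a weaker property \cite{KPTT2}. The counterpart of Lance's theorem is due to Han \cite[Theorem 4.1]{Han}: an operator system $\cl S\subset B(H)$ has the WEP if and only if
\begin{equation}\label{test}
\cl S\tmax E\subset B(H)\tmax E
\end{equation}
for every finite dimensional operator system $E$. Kavruk restricted $E$ to the quotients of matrix algebras of all sizes \cite{Ka4}. An order theoretic characterization was given by Lupini \cite{Lu}.

Among $C^*$-algebras, small test systems are known. There are four dimensional tests for the WEP \cite{Ka2,FKPT} and for nuclearity \cite{Ka3}. Recently Harris \cite{Har}, building on Scherer's solution of the Smith--Ward problem \cite{Sch}, constructed a non-exact three dimensional test for the nuclearity of $C^*$-algebras. For general operator systems, Kavruk \cite{Ka4} considered
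$$\cl W_6=\{a\in\bb C^6: a_1+a_2+a_3=a_4+a_5+a_6\}$$
and left open whether $\cl W_6^*$ tests the WEP, whether $\cl W_6^*$ tests relative weak injectivity, and whether $\cl W_6$ tests nuclearity.

In this paper, we answer the three questions affirmatively, and we show that the same is true with $\cl W_6$ replaced by the three dimensional system
$$F_5={\rm span}\{1,u,u^*\}\subset\bb C^5,\qquad u=(\omega^j)_{j=1}^5,\quad \omega=e^{2\pi i/5}.$$
Thus the single system $E=F_5^*$ suffices in \eqref{test}. Concretely, $\cl S$ has the WEP if and only if five inequalities ${\rm Re}(\omega^jb)<a_j$ with $a_j\in M_n(\cl S)$ have a solution $b\in M_n(\cl S)$ whenever they have one in $M_n(B(H))$. The dimension three is optimal.

In section 3, we introduce approximate retracts and exhibit a five dimensional system from which all subsystems of matrix algebras can be recovered. In section 4, we show that the system of a polytope has the same property unless the polytope is a join of points and quadrilaterals. The nearest earlier classification is that of the $C^*$-nuclear graph systems by Dor-On and Russell \cite{DR}, which also proceeds by retracts and minimal obstructions.

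In section 5, we prove the main theorem, Theorem \ref{main}, which determines the polytopes that give test systems. We also show that a finite dimensional system tests relative weak injectivity exactly when it has $F_5^*$ as an approximate retract. Beyond polytopes, we do not have a geometric description of such systems, nor do we know whether every finite dimensional test for the WEP is one of them.

Finally, section 6 deals with an arbitrary second factor. Kavruk proved that $\cl S\tc\cl T=\cl S\tmax\cl T$ for all $\cl T$ if and only if $\cl S^{**}$ is a von Neumann algebra \cite{Ka4}. We show that any one $\cl T$ whose bidual is not a von Neumann algebra is enough. This is an operator system analogue of Barker's conjecture on cones, which was proved in \cite{ALPP}.

\section{Preliminaries}

We use the minimal, commuting and maximal tensor products of \cite{KPTT1}. Equalities and inclusions between them are meant completely order isomorphically. The products $\min$ and $\max$ are functorial for completely positive maps and commute with $M_n(\cdot)$. We have $\cl S\tc\cl T\subset C^*_u(\cl S)\tmax C^*_u(\cl T)$, and ${\rm c}=\max$ when one factor is a $C^*$-algebra \cite[Theorems 6.4, 6.7]{KPTT1}. Moreover, $\cl S\tmax\cl T\subset\cl S^{**}\tmax\cl T$ \cite[Lemma 6.5]{KPTT2}.

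The dual of a finite dimensional operator system $E$ is again an operator system. Positive functionals on $\cl S\tmax E$ correspond to completely positive maps $\cl S\to E^*$ \cite[Lemma 5.7]{KPTT1}, and positive elements of $\cl S\tmin E$ to completely positive maps $E^*\to\cl S$ \cite[Section 8]{KPTT2}. These cones do not depend on the choice of order units. We write $a>0$ if $a\ge\varepsilon1$ for some $\varepsilon>0$.

By a {\sl matrix system} we mean a self-adjoint subspace of a finite dimensional $C^*$-algebra which contains a positive invertible element. Up to congruence, it is an operator subsystem of a matrix algebra. We say that $\cl S_1\subset\cl S_2$ is {\sl relatively weakly injective} if the inclusion $\cl S_1\to\cl S_1^{**}$ has a unital completely positive extension to $\cl S_2$. The WEP is the case $\cl S_2=B(H)$. We call $\cl S$ {\sl nuclear} if $\cl S\tmin\cl T=\cl S\tmax\cl T$ for all $\cl T$, and a {\sl $C^*$-system} if $\cl S^{**}$ is unitally completely order isomorphic to a von Neumann algebra \cite{KW}. We use the following results of Kavruk. The first one rests on Han's argument.

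\begin{thm}[{\cite[Sections 2, 3]{Ka4}}]\label{Kav}
\begin{enumerate}
\item[(i)] An inclusion $\cl S_1\subset\cl S_2$ is relatively weakly injective if and only if $\cl S_1\tmax R^*\subset\cl S_2\tmax R^*$ for every matrix system $R$. In this case $\cl S_1\tmax\cl T\subset\cl S_2\tmax\cl T$ for all $\cl T$.
\item[(ii)] An operator system $\cl S$ is nuclear if and only if $\cl S\tmin R=\cl S\tmax R$ for every matrix system $R$.
\end{enumerate}
\end{thm}

Let $P$ be a polytope of dimension $d$, and let $C$ be the cone over $P$ in a real vector space $V$ of dimension $d+1$. We identify vertices with generators of the extreme rays of $C$. The vertex figure $C/v$ is the image of $C$ in $V/\bb Rv$. Let $\ell_1,\dots,\ell_N\in V^*$ be the functionals, nonnegative on $C$, which define the facets. We put
$$F_P=\{(\ell_i(x))_{i}:x\in V\otimes\bb C\}\subset\bb C^N,\qquad E_P=F_P^*.$$
Then $E_P$ is the maximal operator system over the affine functions on $P$. The regular pentagon gives $F_P=F_5$, and the product of two triangles gives $F_P=\cl W_6$.

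The map $\bb C^N\to E_P$, $e_i\mapsto\ell_i$, is a complete order quotient map \cite{FP}, and the maximal tensor product is projective \cite[Theorem 3.4]{Han}. Hence
\begin{equation}\label{lift}
x>0\text{ in }M_n(\cl S\tmax E_P)\iff x=\sum_i a_i\otimes\ell_i\text{ for some }a_i>0\text{ in }M_n(\cl S).
\end{equation}
Arveson's extension theorem for $F_P\subset\bb C^N$ gives $B(H)\tmin E_P=B(H)\tmax E_P$. So for $E=E_P$, condition \eqref{test} says that $\cl S\tmin E_P=\cl S\tmax E_P$.

Borrowing words from representation theory, we call $P$ and $C$ {\sl tame} if $C$ is a direct sum of rays and cones over quadrilaterals, that is, if $P$ is a join of points and quadrilaterals. Otherwise we call them {\sl wild}. All cones over quadrilaterals are linearly isomorphic. For the square, $\min=\max$ on $\cl A\otimes E_P$ and on $\cl A\otimes F_P$ for every unital $C^*$-algebra $\cl A$. The first statement is the complete $(2,2)$ tight Riesz interpolation property \cite{Ka2}, and the second is the $C^*$-nuclearity of the standard Namioka--Phelps system \cite{Ka3}. Taking direct sums, we get
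\begin{equation}\label{tame}
\cl A\tmin E_P=\cl A\tmax E_P,\qquad \cl A\tmin F_P=\cl A\tmax F_P\qquad(P\text{ tame}).
\end{equation}

\section{Approximate retracts of matrix systems}

We compare test systems by means of the following relation.

\begin{defn}
Let $E$ and $F$ be finite dimensional operator systems. We write $E\preceq F$, and call $E$ an {\sl approximate retract} of $F$, if ${\rm id}_E$ is a limit of maps $\Psi\circ\Phi$, where $\Phi:E\to M_n(F)$ and $\Psi:M_n(F)\to E$ are completely positive and $n$ may vary. We call $F$ {\sl universal} if $R\preceq F$ for every matrix system $R$.
\end{defn}

The maps are not required to be unital. The relation is transitive, and taking adjoints shows that $E\preceq F$ implies $E^*\preceq F^*$.

\begin{lem}\label{inherit}
Suppose that $E\preceq F$. If $\cl S_1\tmax F\subset\cl S_2\tmax F$, then $\cl S_1\tmax E\subset\cl S_2\tmax E$. If $\cl S\tmin F=\cl S\tmax F$, then $\cl S\tmin E=\cl S\tmax E$.
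\end{lem}

\begin{proof}
Let $x\in M_m(\cl S_1\otimes E)$ be positive in $M_m(\cl S_2\tmax E)$. Its image under ${\rm id}\otimes\Phi$ is positive in $M_{mn}(\cl S_2\tmax F)$, hence in $M_{mn}(\cl S_1\tmax F)$. So its image under ${\rm id}\otimes\Psi\Phi$ lies in the closed cone $M_m(\cl S_1\tmax E)^+$. These images converge to $x$. The second assertion is proved in the same way.
\end{proof}

Let $F\subset D$ be a matrix system and $X\in F^+$. Let $p\in D$ be the kernel projection of $X$ and $q=1-p$. We define the {\sl tangent system} at $X$ by
$$F_X=\{W+pZq+qZp+pYp:\ W,Z,Y\in F,\ W=qWq,\ pZp=0\}.$$
If $u\in F$ is positive and invertible, then so is $X+pup\in F_X$. Thus $F_X$ is a matrix system.

\begin{lem}\label{tangent}
We have $F_X\preceq F$.
\end{lem}

\begin{proof}
Choose self-adjoint complements so that $F=F^0\oplus F^1\oplus F^2$, where $F^0=F\cap qDq$ and $F^0\oplus F^1=\{Z\in F:pZp=0\}$. Each element of $F_X$ is given by a unique triple $(W,Z,Y)\in F^0\times F^1\times F^2$. Put $g_\varepsilon=q+\varepsilon^{-1}p$, and let $L_\varepsilon$ send this element to $g_\varepsilon(W+\varepsilon Z+\varepsilon^2Y)g_\varepsilon$. Then $L_\varepsilon$ is a self-adjoint linear bijection from $F_X$ onto $g_\varepsilon Fg_\varepsilon\cong F$, and it converges to the inclusion $F_X\subset D$ as $\varepsilon\to0$.

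Fix $\delta>0$, a faithful trace $\tau$ on $D$ and a positive invertible $v\in F_X$. The map $\delta\tau(\cdot)v$ is an interior point of the cone of completely positive maps on $D$. A small self-adjoint map from a self-adjoint subspace of $D$ into $D$ has a small self-adjoint extension to $D$, obtained by composing with the orthogonal projection. Hence, for small $\varepsilon$, the maps
$$\Phi=L_\varepsilon+\delta\tau(\cdot)L_\varepsilon(v):F_X\to g_\varepsilon Fg_\varepsilon,\qquad \Psi=L_\varepsilon^{-1}+\delta\tau(\cdot)v:g_\varepsilon Fg_\varepsilon\to F_X$$
are completely positive. Letting $\varepsilon\to0$ and then $\delta\to0$, we get $\Psi\Phi\to{\rm id}$.
\end{proof}

\begin{lem}\label{corner}
Let $R$ and $F\subset D$ be matrix systems and $\Phi:R\to M_n(F)$ a completely positive map. Let $I$ be the space of $g\in M_n(F)$ such that $g$ and $g^*$ vanish on the kernel of $\Phi(1_R)$. If $\Psi\Phi={\rm id}_R$ for a completely positive map $\Psi:I\to R$, then $R\preceq F$.
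\end{lem}

\begin{proof}
The range of $\Phi$ lies in $I$, so $R\preceq I$. The compression by $q$ retracts the tangent system $M_n(F)_{\Phi(1_R)}$ onto $I$. Now apply Lemma \ref{tangent}.
\end{proof}

Let $U\subset M_2\oplus M_2\oplus\bb C\oplus\bb C$ be the five dimensional matrix system of all
$$(N_1,N_2,z_1,z_2),\qquad N_k=\begin{pmatrix}y_k&z_k\\z_k&x\end{pmatrix},\qquad x,y_k,z_k\in\bb C.$$
The first step of the next proof averages over signs. Averaging is used for a related purpose in \cite{Si}.

\begin{prop}\label{U}
The system $U$ is universal.
\end{prop}

\begin{proof}
{\sl Step 1.} Let $R\subset M_m$ be an operator subsystem. It is the kernel of a self-adjoint map on $M_m$, which we write as
$$x\mapsto\sum_{s\in A}V_sxV_s^*-\sum_{s\in B}V_sxV_s^*$$
with disjoint nonempty finite sets $A$ and $B$. Let $F$ be the commutative matrix system with coordinates $p,q_s,a_s,b_s$ ($s\in A\cup B$) subject to
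$$a_s+b_s=p+q_s,\qquad\sum_{s\in A}q_s=\sum_{s\in B}q_s.$$
With $T_s^\pm=\binom{1}{\pm V_s}$, define $\Phi:R\to M_{2m}(F)$ by
$$p=x\oplus0,\quad q_s=0\oplus V_sxV_s^*,\quad a_s=\tfrac12T_s^+xT_s^{+*},\quad b_s=\tfrac12T_s^-xT_s^{-*}.$$
An element of the space $I$ of Lemma \ref{corner} has $p=x\oplus0$, $q_s=0\oplus x_s$, $a_s=T_s^+x_s^+T_s^{+*}$ and $b_s=T_s^-x_s^-T_s^{-*}$ for some $x,x_s,x_s^\pm\in M_m$. The first relation gives $x_s^++x_s^-=x$ and $x_s=V_sxV_s^*$. The second then gives $x\in R$. So reading off $x$ is a completely positive left inverse of $\Phi$, and $R\preceq F$.

{\sl Step 2.} Adjoining sums of coordinates as new coordinates does not change $F$ as an ordered space at any matrix level. We adjoin partial sums, so that all equations have the form $r_a+r_b=r_c$ or $r_a=r_b$. We then give each sum equation its own copies of its three variables. In this way $F$ becomes a subspace of some $\bb C^n$ described by two partitions $\Pi_1,\Pi_2$ of $\{1,\dots,n\}$. Each block either requires all its coordinates to be equal, or has three elements $a,b,c$ and requires $r_a+r_b=r_c$. It remains to prove $F\preceq U$.

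To each block we attach pairs $(\alpha,\beta)$ of column vectors, and atoms $(\varphi,\zeta,w)$ consisting of a row vector $\varphi$, a unimodular number $\zeta$ and a weight $w(r)$. All vectors are supported in the block.
\begin{itemize}
\item For an equality block $\{1,\dots,h\}$, the pairs are $(e_j,e_{j+1})$ for $j<h$. The atoms are $\varphi=(1,\zeta,\dots,\zeta^{h-1})$ with $\zeta^h=1$ and $w=r_1/h$.
\item For a sum block $\{a,b,c\}$, the pairs are $(e_a+e_b,e_c)$ and $(e_c,e_a-e_b)$. The atoms are $\varphi=(1,0,\zeta)$ with $\zeta=\pm1$, $w=r_a/2$, and $\varphi=(0,1,\zeta)$ with $\zeta=\pm i$, $w=r_b/2$.
\end{itemize}
In both cases $\varphi\beta=\zeta\varphi\alpha$, and for $r\in F$ the sum $\sum w(r)\varphi^*\varphi$ is the corresponding block of ${\rm diag}(r)$. Moreover, if $x\in M_n$ satisfies $\alpha^*x\alpha=\beta^*x\beta$ for all the pairs, then its diagonal satisfies the equations of the block.

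Choose $\gamma\ne0$ with $\gamma+\bar\gamma\zeta\neq0$ for all $\zeta$ that occur. Put $\gamma'=(\lambda+i)\gamma$, where the real number $\lambda$ is so large that the real numbers
$$t(\zeta)=\frac{\gamma'+\bar\gamma'\zeta}{\gamma+\bar\gamma\zeta}=\lambda+i\,\frac{\gamma-\bar\gamma\zeta}{\gamma+\bar\gamma\zeta}$$
are positive. Define a completely positive map $\Phi:F\to M_n(U)$ by
$$x={\rm diag}(r),\qquad z_k=\sum w(r)t(\zeta)\varphi^*\varphi,\qquad y_k=\sum w(r)t(\zeta)^2\varphi^*\varphi,$$
where the sums run over the atoms of $\Pi_k$. For a pair $(\alpha,\beta)$ of $\Pi_k$, put $\xi=\gamma\alpha+\bar\gamma\beta$ and $\eta=\gamma'\alpha+\bar\gamma'\beta$. Every atom of $\Pi_k$ satisfies $\varphi\eta=t(\zeta)\varphi\xi$, so the component $N_k$ of $\Phi(r)$ vanishes on $(\xi,-\eta)$. Hence an element of $I$ satisfies $z_k\xi=x\eta$ and $\xi^*z_k=\eta^*x$. It follows that
$$0=\xi^*x\eta-\eta^*x\xi=2i|\gamma|^2(\alpha^*x\alpha-\beta^*x\beta).$$
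Thus the diagonal of $x$ belongs to $F$, and Lemma \ref{corner} applies.
\end{proof}

\section{Universality of wild polytopes}

We first give a criterion for a matrix system to have $U$ as an approximate retract. We then verify it for the wild polytopes that are minimal.

\begin{lem}\label{three}
Let $F\subset D=\bigoplus_jM_{n_j}$ be a matrix system. Let $X_0,X_1,X_2\in F^+$ be nonzero, with kernel projections $p_k=1-q_k$. Suppose that
\begin{enumerate}
\item[(a)] $Fp_k=Dp_k$ for $k=0,1,2$;
\item[(b)] if $Z\in F$ and $p_kZ=Zp_l=0$, then $Z\in\bb CX_k$ when $k=l$, and $Z=0$ when $k\ne l$;
\item[(c)] there are distinct minimal central projections $c_1,c_2\in D$ such that, for $k=1,2$, both $c_kp_k$ and $c_kq_0$ have rank one, and every $Z\in F$ with $p_0Z=0$ and $(1-c_k)Zp_k=0$ satisfies $Zp_k=0$.
\end{enumerate}
Then $F$ is universal.
\end{lem}

\begin{proof}
Let $G$ be the tangent system of $M_3(F)$ at ${\rm diag}(X_0,X_1,X_2)$. By Lemma \ref{tangent} and Proposition \ref{U}, it suffices to prove $U\preceq G$. By (a) and (b), $G$ consists of the matrices with entries
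$$g_{kl}=\delta_{kl}x_kX_k+p_kZ_{kl}q_l+q_kZ_{kl}p_l+p_kY_{kl}p_l\qquad(0\le k,l\le2),$$
where $x_k\in\bb C$, $Y_{kl}\in D$, $Z_{kl}\in F$ and $p_kZ_{kl}p_l=0$.

We let $D$ act on $\bigoplus_j\bb C^{n_j}$ and write $X_k^{-1}$ for the inverse of $X_k$ on its range. For $k=1,2$, write $c_kp_k=\xi_k\xi_k^*$ and $c_kX_0=\eta_k\eta_k^*$. By (a), there is $Z_k\in F$ with $Z_kp_k=B_k:=\eta_k\xi_k^*$. We have $p_0Z_kp_k=0$, and we put $A_k=p_0Z_k=p_0Z_kq_k$. Define $\Phi:U\to G$ by $g_{12}=g_{21}=0$ and
\begin{gather*}
g_{00}=xX_0+\sum_{k=1}^2z_kA_kX_k^{-1}A_k^*,\qquad g_{kk}=z_kX_k+y_k\xi_k\xi_k^*,\\
g_{0k}=z_k(A_k+B_k),\qquad g_{k0}=z_k(A_k+B_k)^*.
\end{gather*}
This map is completely positive, because it is the sum of $x(1-c_1-c_2)X_0$ in position $(0,0)$ and of the terms
$$z_k\begin{pmatrix}A_kX_k^{-1}A_k^*&A_k\\A_k^*&X_k\end{pmatrix},\qquad\begin{pmatrix}x\,\eta_k\eta_k^*&z_k\eta_k\xi_k^*\\z_k\xi_k\eta_k^*&y_k\xi_k\xi_k^*\end{pmatrix}$$
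in rows and columns $0,k$. The kernel of $\Phi(1_U)$ contains the vectors
$$(\theta,\,-X_1^{-1}A_1^*\theta,\,-X_2^{-1}A_2^*\theta),\qquad\theta=p_0\theta,$$
as well as the range of $(1-c_k)p_k$ placed in position $k$.

Suppose that $g\in G$ and $g^*$ vanish on these vectors. The first family gives $p_0Z_{0k}q_k=x_kA_k$, and the second gives $(1-c_k)q_0Z_{0k}p_k=0$. So (c) applies to $Z_{0k}-x_kZ_k$ and yields $q_0g_{0k}p_k=x_kB_k$. The same argument for $g^*$ yields $p_kg_{k0}q_0=x_kB_k^*$. Therefore the compression of $g$ to the vector $\xi_k$ in position $k$ and the vector $\eta_k/\|\eta_k\|^2$ in position $0$ is
$$N_k=\begin{pmatrix}\xi_k^*g_{kk}\xi_k&x_k\\x_k&x_0\end{pmatrix}.$$
The map $g\mapsto(N_1,N_2,x_1,x_2)$ is a completely positive left inverse of $\Phi$ with values in $U$. Lemma \ref{corner} gives $U\preceq G$.
\end{proof}

Recall that a vertex of $P$ is simple if it lies in exactly $d$ facets.

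\begin{lem}\label{cases}
The system $F_P$ is universal in each of the following cases:
\begin{enumerate}
\item[(A)] $P$ has distinct simple vertices $v_0,v_1,v_2$, and neither $v_1$ nor $v_2$ is adjacent to $v_0$;
\item[(B)] $d\ge3$, and $P$ has two vertices $v,w$ which lie in no common facet.
\end{enumerate}
\end{lem}

\begin{proof}
(A) We apply Lemma \ref{three} with $X_k=v_k$ and $D=\bb C^N$. The functionals of the facets through $v_k$ are independent and have common kernel $\bb Cv_k$. This gives (a) and (b). Any $d-1$ facets through $v_k$ meet in an edge. So for $k=1,2$, at least two facets through $v_k$ miss $v_0$. Choose such a facet $c_k$, with $c_1\neq c_2$. An element $Z$ as in (c) is a multiple of $v_0$ which vanishes on one of the other such facets. Hence $Z=0$.

(B) Normalize the functionals so that $\ell_i(w)=1$ for the facets through $v$, and $\ell_j(v)=1$ for the facets through $w$. Let $G$ be the tangent system of $M_2(F_P)$ at ${\rm diag}(v,w)$. Its elements $g$ are parametrized by $x,x'\in\bb C$ and $Y,Y',Z,Z'\in V\otimes\bb C$. The components of $g$ at the facets through $v$, through $w$, and through neither are, respectively,
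$$\begin{pmatrix}\ell_i(Y)&\ell_i(Z)\\\ell_i(Z')&x'\end{pmatrix},\qquad\begin{pmatrix}x&\ell_j(Z)\\\ell_j(Z')&\ell_j(Y')\end{pmatrix},\qquad\begin{pmatrix}x\ell_h(v)&0\\0&x'\ell_h(w)\end{pmatrix}.$$
By Lemma \ref{tangent}, it suffices to show that $G$ is universal.

Let $I$ be a set of $d$ facets through $v$ with independent functionals. Any other facet through $v$ has $\ell_i=\sum_{h\in I}\lambda_h\ell_h$ with at least two nonzero coefficients. So the quadratic form $Q_{I,i}=\sum_{h\in I}\lambda_h\ell_h^2-\ell_i^2$ is nonzero. Choose $z\in V$ at which all these forms, and the corresponding forms for $w$, are nonzero. The polyhedron
$$\{Y\in V/\bb Rv:\ \ell_i(Y)\ge\ell_i(z)^2\text{ for all facets }i\text{ through }v\}$$
is nonempty and contains no line, so it has a vertex. Let $I$ consist of $d$ independent constraints which are equalities there. Then $Q_{I,i}(z)\ge0$, and hence $Q_{I,i}(z)>0$, for all other facets $i$ through $v$. We choose $I'$ for $w$ in the same way. These strict inequalities persist near $z$. Since $d\ge3$, we can find $z_0,z_1,z_2$ near $z$ which are pairwise independent modulo ${\rm span}\{v,w\}$.

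Define $X_k\in G$ by $x=x'=1$, $Z=Z'=z_k$, and
$$\ell_i(Y)=\ell_i(z_k)^2\quad(i\in I),\qquad \ell_j(Y')=\ell_j(z_k)^2\quad(j\in I').$$
Its components outside $I\cup I'$ are positive definite. Those in $I$ and $I'$ are positive of rank one, with kernels spanned by $(1,-\ell_i(z_k))$ and $(-\ell_j(z_k),1)$. Condition (a) holds because $Y,Z'$ can be chosen freely on $I$, and $Y',Z$ can be chosen freely on $I'$.

Suppose that $p_kg=0$, and that $gp_l$ vanishes on $I$ and on at least one $j\in I'$. Then
$$Z-x'z_k\in\bb Cv,\qquad Z'-xz_k\in\bb Cw,\qquad Z'-x'z_l\in\bb Cv.$$
Hence $xz_k-x'z_l\in{\rm span}\{v,w\}$. If $k\ne l$, then $x=x'=0$. If $k=l$, then $x=x'$, and we reach $x=x'=0$ by subtracting $xX_k$. Now $Z'=0$ and $Z\in\bb Cv$. The condition at $j$ gives $\ell_j(Z)=0$, so $Z=0$. Finally, $p_kg=0$ forces the components of $Y$ and $Y'$ to vanish, so $g=0$. This proves (b). It also proves (c), with $c_1,c_2$ any two facets in $I'$.
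\end{proof}

We use the following immediate properties of a tame polytope. Its faces are tame. Each quadrilateral face is a direct summand of its cone. Two vertices are either adjacent or opposite in a quadrilateral face.

\begin{lem}\label{minimal}
Suppose that $P$ is wild and that all its facets and vertex figures are tame. Then $P$ satisfies {\rm(A)} or {\rm(B)}.
\end{lem}

\begin{proof}
A wild polygon has at least five vertices and satisfies (A). So let $d\ge3$, and assume that (B) fails. Then any two vertices lie in a tame facet, so they are adjacent or opposite in a quadrilateral face.

Let $d=3$, and let $P$ have $f$ vertices, $e$ edges and $m$ quadrilateral facets. The other facets are triangles, so Euler's formula gives $e=3f-6-m$. Counting pairs of vertices gives $\binom f2=e+2m$. Hence $m=(f-3)(f-4)/2$, and $2e\ge3f$ implies $f\le6$. For $f=4$ and $f=5$ we get a simplex and a pyramid over a quadrilateral, which are tame. So $f=6$ and $e=9$. Every vertex is then simple and has two non-neighbors, and (A) holds.

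Let $d\ge4$. We show that $P$ is tame, which is a contradiction. Below, the generators of the extreme rays are rescaled when convenient.

Suppose first that $P$ has no quadrilateral face, so that all vertices are adjacent. Fix a vertex $a$. The other vertices give the extreme rays of $C/a$. A quadrilateral summand of $C/a$ would give a relation $x_1+x_3=x_2+x_4+\lambda a$, where we may assume $\lambda\ge0$. This is impossible since $x_1,x_3$ are adjacent. So $C/a$ is simplicial, and hence so is $C$.

Now let $Q$ be a quadrilateral face and $W={\rm span}\,Q$. The three dimensional faces of $P$ containing $Q$ are tame, so they are pyramids over $Q$. Let $\cl X$ be the set of their apexes. Each apex is adjacent to all vertices of $Q$, and $\cl X$ generates the image of $C$ in $V/W$. Fix $x\in\cl X$. Since $Q$ is a direct summand of $C/x$, there is a linear projection $\pi:V\to W$ with $\pi(C)\subset{\rm cone}\,Q$ which vanishes on $x$ and on all neighbors of $x$ outside $Q$.

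We claim that $\pi(x')=0$ for all $x'\in\cl X$. We may assume that $x'\neq x$ is not adjacent to $x$. Then $x+x'=b+y$ for two neighbors $b,y$ of $x$, and it suffices to show that neither lies in $Q$. Suppose that $b\in Q$, and write the relation of $Q$ as $b+b'=a+a'$. Then
$$x+x'\equiv a+a'+y\pmod{b'}.$$
The neighbors $x,x',a,a'$ of $b'$ give four distinct extreme rays of the tame cone $C/b'$. The smallest face containing $x,x'$ contains $a,a'$. So it is a quadrilateral in which $a,a'$ are opposite. But $a,a'$ span the two dimensional face $Q/b'$ of $C/b'$. This contradiction proves the claim.

For $c\in C$, choose $c'\in{\rm cone}\,\cl X$ with $c-c'\in W$. Then $c-c'=\pi(c)\in{\rm cone}\,Q$. Thus $C={\rm cone}\,Q\oplus{\rm cone}\,\cl X$. The second summand is a proper face, so it is tame. Hence $C$ is tame.
\end{proof}

\begin{thm}\label{universal}
If $P$ is wild, then $F_P$ is universal.
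\end{thm}

\begin{proof}
Let $C'=C\cap\ker\ell$ be a facet of $C$. Choose a linear projection $\pi$ onto its span and a point $g$ in its relative interior. For large $\lambda$, the map $x\mapsto\pi(x)+\lambda\ell(x)g$ sends each extreme ray of $C$ into $C'$. So $C'$ is a retract of $C$ by positive maps. The dual cone of a vertex figure is a facet of the dual cone, so vertex figures are retracts too. Positive maps into commutative $C^*$-algebras are completely positive. Hence $F_{P'}\preceq F_P$ for every facet or vertex figure $P'$.

If some such $P'$ is wild, we conclude by induction on $d$. Otherwise we apply Lemmas \ref{minimal} and \ref{cases}.
\end{proof}

\section{The equivalence of a single tensor identity and the WEP}

We now return to tensor products. In (ii)--(iv) below, the operator systems are arbitrary.

\begin{thm}\label{main}
Let $P$ be a polytope. The following are equivalent:
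\begin{enumerate}
\item[(i)] $P$ is not a join of points and quadrilaterals;
\item[(ii)] an inclusion $\cl S_1\subset\cl S_2$ is relatively weakly injective if and only if $\cl S_1\tmax E_P\subset\cl S_2\tmax E_P$;
\item[(iii)] an operator system $\cl S$ has the WEP if and only if $\cl S\tmin E_P=\cl S\tmax E_P$;
\item[(iv)] an operator system $\cl S$ is nuclear if and only if $\cl S\tmin F_P=\cl S\tmax F_P$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). By Theorem \ref{universal}, we have $R\preceq F_P$ and $R^*\preceq E_P$ for every matrix system $R$. So (ii) and (iv) follow from Lemma \ref{inherit} and Theorem \ref{Kav}. Statement (iii) is the case $\cl S_2=B(H)$ of (ii).

If $P$ is tame, then $C^*_r(\bb F_2)$ satisfies both identities in \eqref{tame}. It is not nuclear and does not have the WEP \cite{L}. So (iii) and (iv) fail, and hence so does (ii).
\end{proof}

The product of two triangles is wild, which answers Kavruk's three questions. The smallest case is the pentagon.

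\begin{cor}\label{pentagon}
Let $\cl S\subset B(H)$ be an operator system. The following are equivalent:
\begin{enumerate}
\item[(i)] $\cl S$ has the WEP;
\item[(ii)] $\cl S\tmax F_5^*\subset B(H)\tmax F_5^*$;
\item[(iii)] for all $n$ and all self-adjoint $a_1,\dots,a_5\in M_n(\cl S)$, if the system
$${\rm Re}(\omega^jb)<a_j\qquad(j=1,\dots,5)$$
has a solution $b\in M_n(B(H))$, then it has a solution $b\in M_n(\cl S)$.
\end{enumerate}
Moreover, $\cl S$ is nuclear if and only if $\cl S\tmin F_5=\cl S\tmax F_5$.
\end{cor}

\begin{proof}
The kernel of $\bb C^5\to F_5^*$ is spanned by $(\omega^{2j})_j$ and $(\omega^{-2j})_j$. After a permutation of the indices, \eqref{lift} shows that (iii) restates (ii). The rest is Theorem \ref{main}.
\end{proof}

The operator systems of dimension at most two are $\bb C$ and $\bb C^2$, which test nothing. So the dimension three cannot be lowered. The number of facets cannot be lowered either, since polytopes with at most four facets are tame.

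The first three dimensional operator system without the lifting property was found by Scherer \cite{Sch}; see also \cite{Har,Ti}. The next corollary locates such a system, $F_5$, inside $\bb C^5$.

\begin{cor}
The system $F_P$ has the lifting property if and only if $P$ is tame.
\end{cor}

\begin{proof}
The lifting property of $F_P$ is equivalent to $B(\ell^2)\tmin F_P=B(\ell^2)\tmax F_P$ \cite[Section 8]{KPTT2}, and $B(\ell^2)$ is not nuclear \cite{W}. Apply \eqref{tame} and Theorem \ref{main}.
\end{proof}

The pentagon is the least of all test systems for relative weak injectivity, in the following sense.

\begin{thm}
Let $E$ be a finite dimensional operator system. Then $\cl S_1\tmax E\subset\cl S_2\tmax E$ implies relative weak injectivity for all inclusions $\cl S_1\subset\cl S_2$ if and only if $F_5^*\preceq E$.
\end{thm}

\begin{proof}
$\Leftarrow)$ This follows from Lemma \ref{inherit} and Theorem \ref{main}.

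$\Rightarrow)$ Put $R=F_5$. Let $\Lambda$ be the set of completely positive maps $\Phi:R\to M_n(E^*)$, $n\in\bb N$, such that $\Phi(1)$ is an order unit. Let $\cl T_\Phi$ be $M_n(E^*)$ with the unit $\Phi(1)$, and let $\cl T$ be the $\ell^\infty$-sum of the $\cl T_\Phi$. The set $\Lambda$ contains $\rho(\cdot)\otimes1$ for every matrix state $\rho$. So $(\Phi)_{\Phi\in\Lambda}$ embeds $R$ in $\cl T$ as an operator subsystem.

The positive functionals on $M_n(R\tmax E)$ correspond to the completely positive maps $R\to M_n(E^*)$. Those in $\Lambda$ are dense among them and extend to $\cl T$. Hence $R\tmax E\subset\cl T\tmax E$. By assumption and Theorem \ref{Kav}, we get $R\tmax R^*\subset\cl T\tmax R^*$.

The maps $\Psi\Phi$ in the definition of $R\preceq E^*$ form a convex cone. If ${\rm id}_R$ is not in its closure, then some self-adjoint $x\in R\otimes R^*$ satisfies $\langle x,{\rm id}_R\rangle<0\le\langle x,\Psi\Phi\rangle$ for all $\Phi,\Psi$. Thus $(\Phi\otimes{\rm id})(x)$ is positive in $\cl T_\Phi\tmax R^*$ for each $\Phi\in\Lambda$. For $\varepsilon>0$, \eqref{lift} gives
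$$(\Phi\otimes{\rm id})(x+\varepsilon1)=\sum_{i=1}^5a_{\Phi,i}\otimes\ell_i,\qquad a_{\Phi,i}\in\cl T_\Phi^+.$$
Evaluating the second factor at $1\in R$, we see that the $a_{\Phi,i}$ are uniformly bounded. So $x$ is positive in $\cl T\tmax R^*$, hence in $R\tmax R^*$. This contradicts $\langle x,{\rm id}_R\rangle<0$. Therefore $R\preceq E^*$, and $R^*\preceq E$.
\end{proof}

\section{Commuting and maximal tensor products}

In this section, we find what follows from \eqref{test} for an arbitrary second factor. In particular, we determine what the tame polytopes test.

A unital completely positive map $\cl S\to B(H)$ is {\sl maximal} if each of its dilations contains it as a direct summand. Direct sums of maximal maps are maximal, and every unital completely positive map has a maximal dilation \cite{DM}. A maximal map has a unique completely positive extension to $\cl A=C^*_u(\cl S)$, and this extension is a representation \cite{Ar}. The first lemma below is a variant of the description of $C^*$-systems by unique representing maps in \cite{KS}. The second is a form of the description of maximality by envelopes in \cite{DK}.

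\begin{lem}\label{jordan}
Suppose that $\cl S$ is not a $C^*$-system, and let $\varepsilon>0$. There exist a representation $\pi:\cl A\to B(H)$ which is maximal on $\cl S$, unit vectors $\xi_1,\xi_2$ which define the same state on $\cl S$, and positive invertible $g_1,g_2\in\cl A$ such that
$$g_1+g_2=1,\qquad\langle\pi(g_i)\xi_i,\xi_i\rangle>1-\varepsilon.$$
\end{lem}

\begin{proof}
Let $\pi$ come from the direct sum, with infinite multiplicity, of maximal dilations of all matrix states on $\cl S$. The normal extension $\cl S^{**}\to B(H)$ of $\pi|_{\cl S}$ has the normal extension of every matrix state as a compression. So it is a unital complete order embedding. Its range is a weak$^*$-closed subspace of $\pi(\cl A)''$, and it is proper by assumption.

Hence some nonzero self-adjoint normal functional on $\pi(\cl A)''$ vanishes on $\pi(\cl S)$. After scaling, its Jordan decomposition gives two normal states with orthogonal supports which agree on $\pi(\cl S)$. They are vector states because the multiplicity is infinite. By Kaplansky's theorem, the support of the first is a strong limit of elements $\pi(g)$ with $0<g<1$. We take $g_1=g$ and $g_2=1-g$ for a suitable $g$.
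\end{proof}

\begin{lem}\label{envelope}
Let $\pi:\cl A\to B(H)$ be a representation which is maximal on $\cl S$. Let $a=a^*\in\cl A$, $0\neq\xi\in H$ and $\varepsilon>0$. There exist $n$, a self-adjoint $u\in M_n(\cl S)$, and $\eta\in H^n$ with first coordinate $\xi$, such that
$$u\ge e_{11}\otimes a,\qquad\langle\pi_n(u)\eta,\eta\rangle<\langle\pi(a)\xi,\xi\rangle+\varepsilon.$$
\end{lem}

\begin{proof}
We may assume $\|\xi\|=1$. Let $L\subset H$ be a finite dimensional subspace with an orthonormal basis $\eta=(\xi,\eta_2,\dots,\eta_n)$. By the Hahn--Banach theorem, the positive functional $f(u)=\langle\pi_n(u)\eta,\eta\rangle$ on $M_n(\cl S)$ has a positive extension to $M_n(\cl A)$ whose value at $e_{11}\otimes a$ is
$$m_L=\inf\{f(u):u\in M_n(\cl S),\ u\ge e_{11}\otimes a\}.$$
This extension corresponds to a completely positive map $\Theta_L:\cl A\to B(L)$ which agrees on $\cl S$ with the compression of $\pi$, and which satisfies $\langle\Theta_L(a)\xi,\xi\rangle=m_L$. A point-weak$^*$ cluster point of the net $(\Theta_L)$ extends $\pi|_{\cl S}$, so it equals $\pi$. Hence $m_L<\langle\pi(a)\xi,\xi\rangle+\varepsilon$ for some $L$.
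\end{proof}

As in \cite{ALPP}, the obstruction in the next proof is modeled on the Clauser--Horne--Shimony--Holt inequality.

\begin{thm}\label{barker}
For operator systems $\cl S$ and $\cl T$, we have $\cl S\tc\cl T=\cl S\tmax\cl T$ if and only if $\cl S$ or $\cl T$ is a $C^*$-system.
\end{thm}

\begin{proof}
$\Leftarrow)$ This direction is known \cite{Ka4}. If $\cl S$ is a $C^*$-system, it follows from $\cl S\tmax\cl T\subset\cl S^{**}\tmax\cl T=\cl S^{**}\tc\cl T$.

$\Rightarrow)$ Suppose that neither is a $C^*$-system, and let $\varepsilon=1/10$. Take $\pi,H,\xi_i,g_i$ for $\cl S$ and $\rho,K,\zeta_j,h_j$ for $\cl T$ from Lemma \ref{jordan}. Lemma \ref{envelope}, applied to $g_i^{-1}$ and $\pi(g_i)\xi_i$, gives $u_i\in M_n(\cl S)$ and $\eta_i\in H^n$ with first coordinate $\pi(g_i)\xi_i$, such that
$$u_i\ge e_{11}\otimes g_i^{-1},\qquad\langle\pi_n(u_i)\eta_i,\eta_i\rangle<1+\varepsilon.$$
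We obtain $v_j\in M_n(\cl T)$ and $\theta_j\in K^n$ in the same way. Padding with zeros, we may use a common $n$. Put
$$c=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad z=\begin{pmatrix}{\rm diag}(u_i\otimes1)&-c\otimes e_{11}\\-c\otimes e_{11}&{\rm diag}(1\otimes v_j)\end{pmatrix}\in M_{4n}(\cl S\otimes\cl T).$$

In $C^*_u(\cl S)\tmax C^*_u(\cl T)$, the elements $g_i\otimes1$ and $1\otimes h_j$ all commute. So the matrix $[c_{ij}\,g_i^{1/2}\otimes h_j^{1/2}]$ is a matrix of functions whose pointwise Hilbert--Schmidt norm is one. It is therefore a contraction, which means that
$$\begin{pmatrix}{\rm diag}(g_i^{-1}\otimes1)&-c\\-c&{\rm diag}(1\otimes h_j^{-1})\end{pmatrix}\ge0.$$
It follows that $z\in M_{4n}(\cl S\tc\cl T)^+$.

Let $M_{4n}(\cl S\otimes\cl T)$ act on $(H\otimes K)^{4n}$ through $\pi\otimes\rho$. Let $a_{ij}$ be the vector $\eta_i\otimes\zeta_j$ placed in block $i$, and let $b_{ij}$ be the vector $\xi_i\otimes\theta_j$ placed in block $2+j$. For self-adjoint $Z$, put
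$$f(Z)=\sum_i\langle Za_{ii},a_{ii}\rangle+\sum_j\langle Zb_{jj},b_{jj}\rangle+\sqrt2\sum_{i,j}c_{ij}\,{\rm Re}\langle Zb_{ij},a_{ij}\rangle.$$
Since $\langle zb_{ij},a_{ij}\rangle=-c_{ij}\langle\pi(g_i)\xi_i,\xi_i\rangle\langle\rho(h_j)\zeta_j,\zeta_j\rangle$, we have
$$f(z)\le4(1+\varepsilon)-4\sqrt2(1-\varepsilon)^2<0.$$

It remains to show that $f\ge0$ on $M_{4n}(\cl S\tmax\cl T)^+$. It suffices to consider $Z=\alpha^*(P\otimes Q)\alpha$ with $P\in M_k(\cl S)^+$, $Q\in M_l(\cl T)^+$ and $\alpha\in M_{kl,4n}$. Put $R_1=\pi_k(P)^{1/2}$. Since $\xi_1,\xi_2$ define the same state on $\cl S$, we have $\|R_1(x\otimes\xi_1)\|=\|R_1(x\otimes\xi_2)\|$ for $x\in\bb C^k$. Multiplying $R_1$ on the left by a unitary, we get $R_2$ with
$$R_2^*R_2=\pi_k(P),\qquad R_2(x\otimes\xi_2)=R_1(x\otimes\xi_1)\quad(x\in\bb C^k).$$
We choose $L_1,L_2$ for $Q$ and $\zeta_1,\zeta_2$ in the same way, and put $W_{ij}=(R_i\otimes L_j)\alpha$. Then $Z$ acts as $W_{ij}^*W_{ij}$ for all $i,j$. The vector $x_i=W_{ij}a_{ij}$ does not depend on $j$, and $y_j=W_{ij}b_{ij}$ does not depend on $i$. Since $c/\sqrt2$ is orthogonal,
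$$f(Z)=\sum_i\|x_i\|^2+\sum_j\|y_j\|^2+\sqrt2\sum_{i,j}c_{ij}{\rm Re}\langle y_j,x_i\rangle=\sum_i\Big\|x_i+\frac1{\sqrt2}\sum_jc_{ij}y_j\Big\|^2\ge0.$$
Thus $z$ is not positive in the maximal tensor product.
\end{proof}

\begin{cor}
\begin{enumerate}
\item[(i)] If $\cl S\subset B(H)$ satisfies $\cl S\tmax\cl T\subset B(H)\tmax\cl T$ for one $\cl T$ which is not a $C^*$-system, then $\cl S$ is a $C^*$-system.
\item[(ii)] Finite dimensional operator systems $E,F$ satisfy $E\tmin F=E\tmax F$ if and only if one of them is completely order isomorphic to a $C^*$-algebra.
\item[(iii)] Let $P$ be tame but not a simplex, and let $G$ be $E_P$ or $F_P$. Then $\cl S\tmin G=\cl S\tmax G$ if and only if $\cl S$ is a $C^*$-system.
\end{enumerate}
\end{cor}

\begin{proof}
(i) The map $\cl S\tc\cl T\to B(H)\tc\cl T=B(H)\tmax\cl T$ is completely positive. So the assumption gives $\cl S\tc\cl T=\cl S\tmax\cl T$, and Theorem \ref{barker} applies.

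(ii) This follows from Theorem \ref{barker} and the nuclearity of finite dimensional $C^*$-algebras.

(iii) The cone $G^+$ is polyhedral and not simplicial, so $G$ is not a $C^*$-algebra. Hence the identity forces $\cl S$ to be a $C^*$-system. Conversely, if $\cl S$ is a $C^*$-system, then $\cl S\tmax G\subset\cl S^{**}\tmax G=\cl S^{**}\tmin G$ by \eqref{tame}.
\end{proof}

Together with Theorem \ref{main}, this determines the meaning of $\cl S\tmin E_P=\cl S\tmax E_P$ for every polytope. The identity always holds for a simplex. It characterizes $C^*$-systems for the other tame polytopes, and it characterizes the WEP for all the rest.

\end{document}
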